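\documentclass{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Picent}{Picent}
\DeclareMathOperator{\diag}{diag}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title{A short computation of some Picard groups of $2$-blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Eaton and Livesey determined the Picard groups, over a complete discrete valuation ring $\cO$, of eight families of principal $2$-blocks with abelian defect groups, and showed that $\Picent$ is trivial for each. We give a short proof of their theorem in which every answer takes the form $\Hom(G,\cO^\times)\rtimes\Out(G)$. It uses no perfect isometries, source algebras or stable equivalences, and it includes a proof of the case of Weiss' criterion that is needed.
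\end{abstract}

\section{Introduction}

Fix a complete discrete valuation ring $\cO$ whose residue field $k$ is algebraically closed of characteristic $2$ and whose fraction field $K$ has characteristic zero. For each finite group $G$ that appears, $K$ is taken to contain a primitive $|G|$th root of unity, and $B_0(\cO G)$ denotes the principal block. The isomorphism classes of invertible bimodules of a block $B$, with $\cO$ acting centrally, form a group $\Pic(B)$ under $\otimes_B$. We write $\cT(B)$, $\cL(B)$ and $\Picent(B)$ for the subgroups of bimodules that have trivial source, have linear source, and act trivially on $Z(B)$, respectively.

Boltje, Kessar and Linckelmann~\cite{bkl} described $\cT(B)$ and $\cL(B)$ by exact sequences involving a source algebra and the fusion system. Using these, Eaton and Livesey~\cite[Theorem 1.1]{el} calculated the Picard groups below. Our aim is to give a simpler proof of their result.

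Let $G_n=(C_{2^n})^2\rtimes C_3$, where $C_3$ cycles two generators and the inverse of their product, so that $G_1\cong A_4$. In (v) and (vi) the action on $(C_{2^n})^3$ is faithful.

\begin{thm}\label{main}
Let $P$ be a finite abelian $2$-group and $n,n_1,n_2\geq1$. Let $G$ be one of the groups below and $B=B_0(\cO G)$. Then
\[
\Pic(B)\cong\Hom(G,\cO^\times)\rtimes\Out(G)\quad\text{and}\quad\Picent(B)=1.
\]
More precisely:
\begin{enumerate}[(i)]
\item for $G=P\times G_n$, $\Pic(B)=\cL(B)\cong(P\rtimes\Aut(P))\times(C_3\rtimes\Out(G_n))$;
\item for $G=G_{n_1}\times G_{n_2}$, $\Pic(B)=\cT(B)$ is isomorphic to $(C_3\rtimes\Out(G_{n_1}))\wr S_2$ if $n_1=n_2$, and to $(C_3\rtimes\Out(G_{n_1}))\times(C_3\rtimes\Out(G_{n_2}))$ otherwise;
\item for $G=P\times A_5$, $\Pic(B)=\cL(B)\cong(P\rtimes\Aut(P))\times C_2$;
\item for $G=G_n\times A_5$, $\Pic(B)=\cT(B)\cong(C_3\rtimes\Out(G_n))\times C_2$;
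\item for $G=(C_{2^n})^3\rtimes C_7$, $\Pic(B)=\cT(B)\cong C_7\rtimes\Out(G)$;
\item for $G=(C_{2^n})^3\rtimes(C_7\rtimes C_3)$, $\Pic(B)=\cT(B)\cong C_3\rtimes\Out(G)$;
\item for $G=SL_2(2^n)$ with $n\geq2$, $\Pic(B)=\cT(B)\cong C_n$;
\item for $G=\Aut(SL_2(8))$, $\Pic(B)=\cT(B)\cong C_3$.
\end{enumerate}
\end{thm}

The proof in~\cite{el} uses perfect isometries for the direct products and Weiss' criterion~\cite{we} to control sources. For (vii) and (viii) it passes to a Sylow normaliser by a stable equivalence, and there it relies on a theorem of Carlson and Rouquier~\cite{cr} and on Loewy series found by Landrock and Michler~\cite{lami}. Parts of the theorem have since been generalised. Livesey~\cite{li} and Livesey and Marchi~\cite{lm1,lm2} treat wide classes of blocks with normal defect group, using perfect isometries or Ext groups together with Weiss' criterion. Marchi~\cite{ma} extends the stable equivalence method to other trivial intersection defect groups.

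We treat all eight cases by one criterion, Corollary~\ref{criterion}. Let $D$ be a Sylow $2$-subgroup. After twisting by a linear character, an invertible bimodule fixes the trivial lattice. We show that it then permutes the summands of $B\otimes_{\cO D}\cO$. These summands are recognised by their characters and their heads or socles, so no stable equivalence is needed, and one congruence modulo $4$ replaces the perfect isometries. Weiss' criterion then produces an automorphism of $D$, and a transfer argument shows that this automorphism determines the bimodule. This replaces the calculations with source algebras.

Several ideas are borrowed. We take the use of Weiss' criterion from~\cite{bkl,el}; its application to automorphisms of principal blocks goes back to Scott~\cite{sc} and Hertweck and Kimmerle~\cite{hk}. The map $\Phi$ of Theorem~\ref{embed} is an elementary form of a homomorphism in~\cite{bkl}, and the fixed point argument used for it is Coleman's~\cite{co}. Lemma~\ref{cartan} is a fragment of Alperin's calculation~\cite{al} of the Cartan matrix of $SL_2(2^n)$. We prove all that we need of these results. Apart from textbook group theory and representation theory, we quote only the Perron--Frobenius theorem and the facts about $SL_2(2^n)$ listed at the start of Section~\ref{sl2}.

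Section~\ref{background} fixes notation and contains three small lemmas. The criterion is proved in Section~\ref{perm}. It is applied to cases (i), (ii), (v) and (vi) in Section~\ref{normal}, and to the other four cases in Section~\ref{sl2}.

\section{Picard groups of principal blocks}\label{background}

Let $G$ be a finite group with Sylow $2$-subgroup $D$, and let $B=B_0(\cO G)$ have identity $e_B$. A lattice is a finitely generated $\cO$-free module. By the head, socle or composition factors of a lattice $X$ we mean those of $k\otimes_\cO X$. We write $\cO$ for the trivial lattice and $\cO_\lambda$ for the lattice affording a linear character $\lambda$.

Any $M\in\Pic(B)$ is indecomposable, and is projective on each side. The functor $M\otimes_B-$ permutes $\Irr(B)$ and the simple modules. It preserves decomposition numbers and Cartan invariants, and it respects heads and socles. It also induces an automorphism $\gamma$ of $Z(B)$ such that the central characters satisfy $\omega_{M\chi}\circ\gamma=\omega_\chi$. Thus $M\in\Picent(B)$ exactly when $M$ fixes every $\chi\in\Irr(B)$. We set
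\[
\Pic_1(B)=\{M\in\Pic(B): M\otimes_B\cO\cong\cO\}.
\]

For $\alpha\in\Aut(G)$, let $B_\alpha\in\Pic_1(B)$ be $B$ with its right action twisted by $\alpha$. It sends $\chi$ to $\chi\circ\alpha^{-1}$, and it is trivial when $\alpha$ is inner. For a linear character $\lambda\in\Irr(B)$, twisting by $g\mapsto\lambda(g)^{-1}g$ gives a bimodule $B_\lambda$ that sends $\chi$ to $\lambda\chi$. If all linear characters lie in $B$, we obtain a homomorphism
\begin{equation}\label{map}
\Hom(G,\cO^\times)\rtimes\Out(G)\to\Pic(B),\qquad(\lambda,\alpha)\mapsto B_\lambda\otimes_BB_\alpha .
\end{equation}
The image of $(\lambda,\alpha)$ is a summand of the module induced to $G\times G$ from a linear character of $\{(\alpha(g),g):g\in G\}$ of the same order as $\lambda$. So it has linear source, and it has trivial source if $\lambda$ has odd order.

\begin{lem}\label{unique}
Suppose that the simple module $S$ has multiplicity one in the reduction of $\chi\in\Irr(B)$. Up to isomorphism, at most one lattice affording $\chi$ has head $S$, and at most one has socle $S$.
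\end{lem}

\begin{proof}
A lattice with head $S$ is a quotient of the projective cover $P_S$. As $\chi$ occurs once in $K\otimes_\cO P_S$, the kernel must be the intersection of $P_S$ with the sum of the other homogeneous components. The second statement follows by duality.
\end{proof}

\begin{lem}[Minkowski]\label{mink}
A square matrix over $\cO$ that has $2$-power order and is congruent to $1$ modulo $4$ is the identity.
\end{lem}

\begin{proof}
Otherwise some power $1+4r$ has order two. Then $r(1+2r)=0$ with $1+2r$ invertible, so $r=0$, a contradiction.
\end{proof}

\begin{lem}\label{centre}
Let $G=P\times L$ with $P$ an abelian $2$-group. Suppose that $L=G_n$ and $\psi\in\Irr(L)$ is linear, or that $L=A_5$ and $\psi\in\Irr(L)$ has degree $5$. Then every $M\in\Pic_1(B)$ sends $1_P\otimes\psi$ to a character with $P$ in its kernel.
\end{lem}

\begin{proof}
We claim that $\omega_\psi\equiv\omega_{1_L}\pmod4$ on the class sums of $L$. For $G_n$, the two agree on classes inside $O_2(G_n)$, and every other class has size $4^n$. For $A_5$, their values are $1,3,-4,0,0$ and $1,15,20,12,12$.

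Hence the central characters of $1_P\otimes\psi$ and $1_G$ are congruent modulo $4$ on $Z(B)$. So are those of their images, say $\theta\otimes\psi'$ and $1_G$. Evaluating at $xe_B$ for $x\in P$ gives $\theta(x)\equiv1\pmod4$, and $\theta(x)=1$ by Lemma~\ref{mink}.
\end{proof}

\section{Permutation lattices}\label{perm}

Transitive permutation lattices for a $2$-group are indecomposable. By the Krull--Schmidt theorem, a summand of a permutation lattice for a $2$-group is therefore a permutation lattice, and the action on a permutation basis of a free module is free. We write $M_N$ for the largest quotient of $M$ on which $N$ acts trivially.

The next result is the case of Weiss' criterion that we need; see~\cite{we} and, for general $\cO$, \cite{msz}. The reduction to $|N|=2$ is the usual one.

\begin{prop}[Weiss]\label{weiss}
Let $A$ be a finite abelian $2$-group, $N\leq A$, and $M$ an $\cO A$-lattice that is free over $\cO N$. If $M_N$ is a permutation lattice, then so is $M$.
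\end{prop}

\begin{proof}
If $C\leq N$ has order two, then $M_C$ is an $\cO(A/C)$-lattice, free over $\cO(N/C)$, with $(M_C)_{N/C}=M_N$. By induction on $|N|$ it is thus enough to treat $N=\{1,c\}$. We do so by induction on $|A|$. We may assume that $M$ is indecomposable. Let $X$ be a permutation basis of $M_N$.

Suppose first that $A$ acts trivially on $X$. In an $\cO N$-basis of $M$, each $a\in A$ acts by a matrix $1+(c-1)t_a$ with $t_a$ a matrix over $\cO$. Setting $c=-1$ gives a representation $a\mapsto1-2t_a$, so the $t_a$ commute with one another. By Lemma~\ref{mink} we have $(1-2t_a)^2=1$, that is, $t_a^2=t_a$. So $t_a$ is an idempotent $\cO A$-endomorphism of $M$, and equals $0$ or $1$. Every $a$ therefore acts as $1$ or as $c$, and $M$ is a permutation lattice.

Now suppose that some $x\in X$ has stabiliser $H\neq A$. Then $N\leq H$, so by induction $M$ has a basis $Y$ permuted by $H$. The group $N$ acts freely on $Y$, and $Y/N$ is a second basis of $M_N$. Let $\langle\ ,\ \rangle$ denote the $H$-invariant forms on $M$ and $M_N$ for which $Y$ and $Y/N$ are orthonormal. Let $\tau\in\cO A$ be the sum of a transversal of $H$ in $A$.

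The linear form on $M_N$ taking the coefficient of $x$ in the basis $X$ is $H$-invariant. It therefore equals $\langle w,-\rangle$ for some $H$-fixed $w$, and $\langle w,\tau x\rangle=1$. Both $x$ and $w$ are combinations of sums of $H$-orbits in $Y/N$. Hence $\langle s',\tau s\rangle$ is a unit for two such orbit sums $s,s'$. Since $\tau$ commutes with $H$, this number is divisible by the lengths of both orbits. So the orbits are fixed points, say $Ny$ and $Ny'$, and
\begin{equation}\label{unit}
\langle y'+cy',\tau y\rangle\in\cO^\times .
\end{equation}

Let $H_0$ be the stabiliser of $y$ in $H$, so that $H=H_0\times N$. As $H_0$ fixes $\tau y$, no element of $H_0$ sends $y'$ to $cy'$, for then \eqref{unit} would lie in $2\cO$. So $H_0$ fixes $y'$ as well, and we have $\cO A$-homomorphisms
\[
\cO(A/H_0)\to M,\quad 1\mapsto y,\qquad
M\to\cO(A/H_0),\quad m\mapsto\sum_{a\in A/H_0}\langle y',am\rangle a^{-1}.
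\]
Their composite is multiplication by an element of the local ring $\cO(A/H_0)$ whose augmentation is the unit \eqref{unit}. It is therefore an isomorphism. Since $M$ is indecomposable, $M\cong\cO(A/H_0)$.
\end{proof}

From now on $D$ is abelian, and $E\leq\Aut(D)$ is the group induced by $N_G(D)$. Let $\cX$ be the set of isomorphism classes of indecomposable summands of $B\otimes_{\cO D}\cO=e_B\Ind_D^G\cO$. Each of these restricts to a permutation $\cO D$-lattice.

\begin{thm}\label{embed}
Suppose that $\Pic_1(B)$ permutes $\cX$. Then there is an injective homomorphism
\[
\Phi:\Pic_1(B)\to N_{\Aut(D)}(E)/E
\]
such that $\Phi(B_\alpha)=\alpha|_DE$ for all $\alpha\in\Aut(G)$ stabilising $D$.
\end{thm}

\begin{proof}
For $M\in\Pic_1(B)$ let $\varepsilon:M\to M\otimes_B\cO\cong\cO$ be the natural surjection. It is unique up to a unit, and $\varepsilon(gmh)=\varepsilon(m)$ for $g,h\in G$. For $M=B$ or $B_\alpha$ it is the augmentation. Put $M^\circ=\varepsilon^{-1}(\cO^\times)$ and
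\[
\Phi(M)=\{\phi\in\Aut(D):\text{some }m\in M^\circ\text{ has }mu=\phi(u)m\text{ for all }u\in D\}.
\]
Taking $m=e_B$ shows that $\alpha|_D\in\Phi(B_\alpha)$. If $m\in M^\circ$ and $m'\in(M')^\circ$, then $m\otimes m'\in(M\otimes_BM')^\circ$, and so
\begin{equation}\label{product}
\Phi(M)\Phi(M')\subseteq\Phi(M\otimes_BM').
\end{equation}
We twice use the following observation, which holds because a non-trivial orbit has even length.
\begin{itemize}
\item[$(*)$] If an invariant linear form on a permutation lattice for a $2$-group takes a unit value on a fixed vector, then it does so on a fixed basis element.
\end{itemize}

\emph{The set $\Phi(M)$ is non-empty.} The lattice $M$ is free over $\cO D$ on each side. By hypothesis $M\otimes_{\cO D}\cO\cong M\otimes_B(B\otimes_{\cO D}\cO)$ is a permutation $\cO D$-lattice. Proposition~\ref{weiss}, with $A=D\times D$ and $N=1\times D$, gives a basis $Y$ of $M$ permuted by $D\times D$, and each factor acts freely on $Y$.

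The surjection $B\otimes_{\cO D}\cO\to\cO$ splits, as $[G:D]$ is odd. Applying $M\otimes_B-$, we find that the form induced by $\varepsilon$ on $M\otimes_{\cO D}\cO=\cO[Y/D]$ takes a unit value on a $D$-fixed vector. By $(*)$ there is $y\in Y\cap M^\circ$ with $Dy\subseteq yD$. Both actions are free, so $Dy=yD$, and $yu=\phi(u)y$ defines an element $\phi\in\Phi(M)$.

\emph{The map $\Phi$ is a homomorphism.} The elements $ge_B$ with $g\in N_G(D)$ show that $E\subseteq\Phi(B)$. Conversely let $\phi\in\Phi(B)$, and apply $(*)$ to $\cO G$ with $u\in D$ acting by $g\mapsto\phi(u)gu^{-1}$. We obtain $g\in G$ with $\phi(u)=gug^{-1}$ for all $u$. Hence $\Phi(B)=E$.

Now take $\phi\in\Phi(M)$ and $\phi'\in\Phi(M^{-1})$. By \eqref{product}, $\Phi(M)\phi'\subseteq E$, while $\Phi(M)$ contains both $\phi E$ and $E\phi$. Comparing sizes gives $\Phi(M)=\phi E=E\phi$. So $\Phi$ takes values in $N_{\Aut(D)}(E)/E$, and it is a homomorphism by \eqref{product}.

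\emph{The map $\Phi$ is injective.} Suppose that $\Phi(M)=E$, so that some $m\in M^\circ$ commutes with $D$. Then $z=\sum_{g\in G/D}gmg^{-1}$ commutes with $G$, and lies in $M^\circ$ as $[G:D]$ is odd. In the same way some $z'\in(M^{-1})^\circ$ commutes with $G$. The element $z\otimes z'$ of $M\otimes_BM^{-1}\cong B$ is central and has unit augmentation, so it is a unit of the local ring $Z(B)$. Thus the composite of the bimodule maps
\[
B\to M\to B,\qquad b\mapsto bz\mapsto bz\otimes z',
\]
is an isomorphism. Since $M$ is indecomposable, $M\cong B$.
\end{proof}

\begin{cor}\label{criterion}
Suppose that $D$ is abelian and that the following hold.
\begin{enumerate}[(a)]
\item The linear characters of $G$ lie in $B$ and are permuted by $\Pic(B)$.
\item $\Pic_1(B)$ permutes $\cX$.
\item For $M\in\Pic_1(B)$, each $\phi\in\Phi(M)$ extends to an automorphism of $G$.
\item Only inner automorphisms of $G$ fix every character in $\Irr(B)$.
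\end{enumerate}
Then \eqref{map} is an isomorphism, $\Picent(B)=1$ and $\Pic(B)=\cL(B)$. If $[G:G']$ is odd, then $\Pic(B)=\cT(B)$.
\end{cor}

\begin{proof}
Let $M\in\Pic(B)$. By (a), $B_\lambda^{-1}\otimes_BM\in\Pic_1(B)$ for some $\lambda$. By (b), (c) and Theorem~\ref{embed}, this bimodule is isomorphic to some $B_\alpha$. So \eqref{map} is surjective, which gives the statements about sources. If $B_\lambda\otimes_BB_\alpha$ fixes every character in $\Irr(B)$, then $\lambda=1$, as it is the image of $1_G$, and then $\alpha$ is inner by (d). So \eqref{map} is injective and $\Picent(B)=1$.
\end{proof}

It remains to check (a)--(d) for each group and to write down $\Hom(G,\cO^\times)$ and $\Out(G)$. Note that $[G:G']$ is odd except possibly in cases (i) and (iii). In those cases we use that $\Hom(P,\cO^\times)\rtimes\Aut(P)$ is the holomorph of the dual of $P$, and so is isomorphic to $P\rtimes\Aut(P)$.

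\section{Blocks with normal defect group}\label{normal}

\begin{prop}\label{prop:normal}
Theorem~\ref{main} holds in cases (i), (ii), (v) and (vi).
\end{prop}

\begin{proof}
Here $G=D\rtimes E$ with $C_G(D)=D$, so $B=\cO G$. The group of linear characters is $\Hom(P,\cO^\times)\times C_3$, $C_3\times C_3$, $C_7$ and $C_3$ respectively. In (i) the factors $P=Z(G)$ and $G_n=O^2(G)$ are characteristic, so $\Out(G)=\Aut(P)\times\Out(G_n)$. In (ii) the factors are directly indecomposable with trivial centre, so automorphisms permute them by the Krull--Remak--Schmidt theorem. Thus $\Out(G)$ is $\Out(G_{n_1})\wr S_2$ if $n_1=n_2$, and $\Out(G_{n_1})\times\Out(G_{n_2})$ otherwise. The stated formulae therefore follow from conditions (a)--(d).

(a) The projective cover of a simple module $S$ is induced from $E$ and has dimension $|D|\dim S$. So $(\dim S)_S$ is a positive eigenvector of the Cartan matrix, which is irreducible because $B$ is a block. By the Perron--Frobenius theorem such a vector is unique up to a scalar. Hence $\Pic(B)$ preserves the dimensions of simple modules, and with them the character degrees.

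(b) The set $\cX$ consists of the lattices affording irreducible characters with $D$ in their kernel. In (ii) and (v) these are the linear characters. In (vi) they are the characters of degree at most $3$, since $C_7$ fixes no non-trivial character of $D$. In (i) they are the linear characters trivial on $P$. So (b) follows from the preservation of degrees and, in case (i), Lemma~\ref{centre}.

(c) Any $\phi\in N_{\Aut(D)}(E)$ extends to $G$ by $(u,e)\mapsto(\phi(u),\phi e\phi^{-1})$.

(d) We argue as in~\cite{lm1}. Let $\alpha$ fix all characters, and hence all conjugacy classes. In (i) and (ii) it stabilises each direct factor and fixes its classes, so it is trivial on $P$. We may therefore assume that $G$ is $G_n$ or is as in (v) or (vi).

Let $F=\langle f\rangle$ be the normal subgroup of $E$ of order $3$, $7$ or $7$ respectively. It acts irreducibly on $D/D^2$. Choose $u\in D\setminus D^2$, and in case (vi) choose it to be centralised by a subgroup of order $3$ of $E$. This is possible by coprime action, as $D/D^2$ has seven non-trivial elements. Then $\langle u,f\rangle=DF$, and every $G$-conjugate of $u$ is an $F$-conjugate. Composing $\alpha$ with an inner automorphism, we may assume that it fixes $f$. Composing further with conjugation by an element of $F$, we may assume that it also fixes $u$. Now $\alpha$ is trivial on the normal subgroup $DF$, so $g^{-1}\alpha(g)\in C_G(DF)=1$ for all $g\in G$.
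\end{proof}

\section{Blocks involving $SL_2(2^n)$}\label{sl2}

Let $q=2^n$ with $n\geq2$, and let $\Omega=\ZZ/n\ZZ$. We use the following standard facts about $SL_2(q)$; see~\cite[\S38]{do} for the characters and~\cite{al} for the simple modules.
\begin{itemize}
\item The principal block contains every irreducible character except the Steinberg character, which has degree $q$. These are the trivial character, $q/2-1$ characters of degree $q+1$, and $q/2$ of degree $q-1$. The latter two families are indexed, up to inversion, by the non-trivial characters of tori of order $q-1$ and $q+1$. Those of degree $q+1$ are induced from the non-trivial linear characters of a Borel subgroup.
\item For $i\in\Omega$ let $V_i$ be the $i$th Frobenius twist of the natural module. The simple modules are the $V_I=\bigotimes_{i\in I}V_i$ for $I\subseteq\Omega$. They are self-dual and pairwise non-isomorphic, and $V_\Omega$ is projective.
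\item The outer automorphism group is cyclic of order $n$ and consists of the field automorphisms.
\end{itemize}

In each of the remaining cases, the characters in $\Irr(B)$ have odd degree and every simple module has dimension one or even dimension. Thus the linear characters are exactly those that remain irreducible modulo $2$. They are therefore permuted by $\Pic(B)$, as are the simple modules of dimension one. The linear characters all lie in $B$, by the descriptions below, so \emph{condition (a) holds throughout this section}.

\subsection{The principal $2$-block of $SL_2(2^n)$}

Let $G=SL_2(q)$, let $H$ be the subgroup of upper triangular matrices and let $D=O_2(H)$. For $I\subseteq\Omega$ write $I'=\Omega\setminus I$, and call $I$ \emph{proper} if $I\neq\emptyset,\Omega$.

The module $V_I\otimes V_{I'}=V_\Omega$ is free of rank one over $kD$. So the $D$-fixed points of $V_I$ form a line, spanned by the product of the fixed vectors of the $V_i$. The element $\diag(t,t^{-1})$ acts on this line as $\prod_{i\in I}t^{2^i}$. Let $\lambda_I$ be the lift to $\cO$ of this character of $H/D$. Then $\lambda_\emptyset=\lambda_\Omega=1$ and $\lambda_{I'}=\lambda_I^{-1}$, and $I\mapsto\lambda_I$ is a bijection from the proper subsets to the non-trivial characters of $H/D$.

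For proper $I$ put $X_I=\Ind_H^G\cO_{\lambda_I}$, which affords an irreducible character. Since $\Ind_H^G\cO$ is the sum of $\cO$ and the Steinberg lattice, $\cX$ consists of $\cO$ and the $X_I$. By Frobenius reciprocity \emph{$X_I$ has head $V_I$}. Its dual is $X_{I'}$, so \emph{$X_I$ has socle $V_{I'}$}.

\begin{lem}\label{cartan}
For proper $I$ and $J$, the Cartan invariant $c_{IJ}$ of $V_I$ and $V_J$ equals $1$ if and only if $J=I'$.
\end{lem}

\begin{proof}
Let $v_i$ and $v_I$ be the Brauer characters of $V_i$ and $V_I$, so that $v_i^2=v_{i+1}+2$. Expand a monomial $\prod v_i^{e_i}$ with all $e_i\leq2$ by applying this relation repeatedly until every term is square-free, without collecting terms. For a given final term, suppose that $v_i^2$ was replaced $f_i$ times, and that the summand $v_{i+1}$ was taken on $g_i\leq f_i$ of these occasions. The exponent of $v_i$ in the term is $e_i+g_{i-1}-2f_i$. Exactly one term has $g_i=f_i$ for all $i$. It has coefficient $1$, and all other terms have even coefficient.

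First expand $v_{I'}v_J$, for any $J\subseteq\Omega$. A term that is a multiple of $v_\Omega$ satisfies
\[
2f_i=e_i-1+g_{i-1}\leq1+f_{i-1}\quad\text{for all }i.
\]
So $\max f_i\leq1$, and $f_i=1$ forces $e_i=2$ and $f_{i-1}=1$. As $I'\neq\Omega$, not all $e_i$ equal $2$. Hence all $f_i$ vanish and $J=I$. Since $V_\Omega$ is simple and projective,
\[
\dim\Hom_{kG}(V_\Omega\otimes V_{I'},V_J)=\dim\Hom_{kG}(V_\Omega,V_{I'}\otimes V_J)=\delta_{IJ}.
\]
So the projective module $V_\Omega\otimes V_{I'}$ is the projective cover of $V_I$, and $c_{IJ}$ is the total coefficient of $v_J$ in $v_\Omega v_{I'}$.

Now expand $v_\Omega v_{I'}$. Some term is a multiple of $v_{I'}$, because $X_I$ has both $V_I$ and $V_{I'}$ as composition factors. Any such term satisfies $2f_i=1+g_{i-1}$ for all $i$, which forces $f_i=g_i=1$. So it is the unique term with coefficient $1$. Thus $c_{II'}=1$, and every other $c_{IJ}$ is even.
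\end{proof}

\begin{prop}\label{prop:sl2}
Theorem~\ref{main} holds in case (vii).
\end{prop}

\begin{proof}
We have $\Hom(G,\cO^\times)=1$ and $\Out(G)\cong C_n$.

(b) Let $M\in\Pic_1(B)$ and let $I$ be proper. The lattice $M\otimes_BX_I$ affords an irreducible character $\chi$. Its head and socle are non-trivial simple modules with Cartan invariant $1$. By Lemma~\ref{cartan} they are $V_J$ and $V_{J'}$ for some proper $J$. As $c_{JJ'}=1$, only one irreducible character involves both of these modules, and it involves each once. So $X_J$ also affords $\chi$, and $M\otimes_BX_I\cong X_J$ by Lemma~\ref{unique}.

(c) Identify $D$ with $\FF_q$ and $E$ with $\FF_q^\times$. An additive bijection normalising $E$ acts by conjugation as an automorphism of the field $E\cup\{0\}$. It is therefore the product of a scalar and a field automorphism, and both extend to $G$.

(d) An automorphism fixing $\Irr(B)$ pointwise fixes every simple $B$-module. Every non-trivial field automorphism moves $V_0$.
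\end{proof}

\subsection{Direct products with $A_5$}

\begin{prop}
Theorem~\ref{main} holds in cases (iii) and (iv).
\end{prop}

\begin{proof}
Write $G=L\times A_5$ with $L=P$ or $G_n$. Then $B=\cO L\otimes_\cO B_0(\cO A_5)$ and $D=Q\times R$, where $Q=O_2(L)$ and $R\leq A_4\leq A_5$ is a Klein four group. We identify $A_5$ with $SL_2(4)$. Both $L$ and $A_5$ are characteristic in $G$, so $\Out(G)=\Out(L)\times C_2$. This gives the stated formulae. It also reduces (d) to the two factors, for which it has been checked above.

(b) The simple $B$-modules have dimension $1$ or $2$. So $\Pic(B)$ preserves their dimensions, and hence the character degrees. The members of $\cX$ are the lattices $\cO_\nu\otimes Y$ with $\nu\in\Irr(L/Q)$ and $Y\in\{\cO,X_{\{0\}},X_{\{1\}}\}$.

Let $M\in\Pic_1(B)$. The image of $\cO_\nu\otimes Y$ affords an irreducible character of degree $1$ or $5$. The character degrees of $L$ divide $3$, so this image is $\cO_\theta\otimes Y'$, with $\theta$ linear and $Y'$ an $\cO A_5$-lattice of the same rank as $Y$. The character $\theta$ is trivial on $Q$. For $L=G_n$ this is because $Q=L'$, and for $L=P$ it follows from Lemma~\ref{centre} and the fact that $M$ fixes $1_G$. If the rank is $1$, then $Y'=\cO$. If it is $5$, then $Y'$ affords the unique irreducible character of degree $5$ and has a simple head of dimension $2$. By Lemma~\ref{unique} it is $X_{\{0\}}$ or $X_{\{1\}}$.

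(c) Let $\phi\in\Phi(M)$. If $\phi$ stabilises $Q$ and $R$, then it extends on each factor, by the proofs of Propositions~\ref{prop:normal} and~\ref{prop:sl2}. This is so for $L=P$, where $Q=C_D(E)$ and $R=[D,E]$. For $L=G_n$, the map $\phi$ permutes the subgroups $C_D(e)$ with $1\neq e\in E$, which are $Q$, $R$ and $1$.

Suppose that $\phi$ interchanges $Q$ and $R$, so that $G=A_4\times A_5$. As in~\cite{el}, we exclude this using the outer automorphism of $A_5$. Let $\sigma\in\Aut(G)$ act trivially on $L$, and on $A_5$ as a transposition normalising $R$. Then $\phi\sigma|_D\phi^{-1}$ is the restriction of an automorphism $\sigma'$ that acts on $L$ as a transposition of $S_4$ and trivially on $A_5$. Since $\Phi$ is injective, $M\otimes_BB_\sigma\otimes_BM^{-1}\cong B_{\sigma'}$. By (a) the left side fixes every linear character, because $\sigma$ does. But $\sigma'$ does not, a contradiction.
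\end{proof}

\subsection{The principal $2$-block of $\Aut(SL_2(8))$}

\begin{prop}
Theorem~\ref{main} holds in case (viii).
\end{prop}

\begin{proof}
Write $G=S\rtimes C_3$ with $S=SL_2(8)$. Then $\Hom(G,\cO^\times)\cong C_3$. As $G$ is the automorphism group of a non-abelian simple group, $\Out(G)=1$, which gives (d). The normaliser of $E=\FF_8^\times\rtimes C_3$ in $\Aut(D)$ normalises $\FF_8^\times$. By the proof of Proposition~\ref{prop:sl2} it therefore equals $E$, which gives (c) once (b) is known.

The field automorphism of $S$ cycles the three characters of degree $9$ and three of the four of degree $7$. It also cycles the three simple modules of dimension $2$ and the three of dimension $4$. Only one character $\chi$ of $G$ lies over those of degree $9$, so $B$ is the only block covering $B_0(\cO S)$. By Clifford theory the degrees in $\Irr(B)$ are $1,1,1,7,7,7,21,27$, with $\chi(1)=27$. The simple $B$-modules are three of dimension one, $W_6=\Ind_S^GV_{\{0\}}$ and $W_{12}=\Ind_S^GV_{\{0,1\}}$.

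By its dimension, $W_{12}$ occurs in at most two irreducible characters. On the other hand $W_6$ occurs in all three of degree $7$, since otherwise the elements of odd order in $S$ would lie in the kernel of one of them. So any $M\in\Pic(B)$ fixes $W_6$ and $W_{12}$. It therefore preserves character degrees and fixes $\chi$.

The set $\cX$ consists of the three lattices of rank one, which $M$ permutes, and the lattices $\Ind_S^GX_I$ for proper $I$. The latter afford $\chi$, and by Frobenius reciprocity they have head $\Ind_S^GV_I$ and socle $\Ind_S^GV_{I'}$. One of these two modules is $W_{12}$ and the other is $W_6$. Since $27<2\cdot12+6$, the multiplicity of $W_{12}$ in $\chi$ is one. By Lemma~\ref{unique}, $M$ fixes each $\Ind_S^GX_I$. This proves (b), and completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
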